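\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Rev}{\textup{\textsc{Rev}}}
\newcommand{\SRev}{\textup{\textsc{SRev}}}
\newcommand{\BRev}{\textup{\textsc{BRev}}}
\newcommand{\DRev}{\textup{\textsc{DRev}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Four Fifths from Selling Separately or Bundling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For two independent goods, the better of separate selling and bundling is shown to earn at least $80\%$ of the optimal revenue, and more than $81\%$ when the goods are identically distributed. Both figures exceed $78.2\%$, which Hart and Nisan (2017) showed is the most that separate selling can guarantee. An example shows that the general guarantee is below $84\%$.
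\end{abstract}

\tableofcontents

\section{Introduction}

A monopolist who sells one good to one buyer needs nothing more elaborate than a posted price (Myerson 1981). A second good changes the picture. Even when the buyer's two values are independent, maximizing revenue may call for lotteries, and indeed for a continuum of them (Daskalakis, Deckelbaum, and Tzamos 2017). It is therefore natural to ask how much a seller gives up by keeping to posted prices.

Hart and Nisan (2017) measure a class of mechanisms by its \emph{guaranteed fraction of optimal revenue} (\textsc{gfor}), the worst case over distributions of the ratio between the revenue of the class and the optimal revenue. They show that with two independent goods the \textsc{gfor} of separate selling is at most
\[
\frac{1}{1+w}\approx 78.2\%,
\]
where $w\approx0.27846$ solves $\ln(1/w)=1+w$. One of their open problems is to find simple mechanisms that guarantee more than separate selling does.

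The obvious candidate is to let the seller choose between pricing each good and pricing the bundle of both. With many goods this choice is known to help. With two goods it has not been known to help at all: the best available guarantees for the better of the two methods are those for separate selling alone. They are $2/3$ for independent goods and $78.2\%$ for independent and identically distributed goods (Giannakopoulos and Hahn 2026). In the other direction, Ma and Simchi-Levi (2021) give two identically distributed goods for which neither method earns more than $84.2\%$ of the optimum.

We show that the choice does help, and that it takes the seller past the $78.2\%$ barrier with no assumption on the two distributions.

\begin{quote}
\textbf{Main Result.} \emph{With two independent goods, the better of separate selling and bundling earns at least $4/5$ of the optimal revenue. If the goods are also identically distributed, it earns at least $\theta/(\theta+1)\approx81.2\%$, where $\theta\approx4.311$ is the root above $2$ of $\ln(\theta/2)=1-1/\theta$.}
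\end{quote}

\noindent These are Theorems \ref{th:main} and \ref{th:iid} below. When the comparison is with deterministic mechanisms only, the guarantee rises to $(1+w)/(1+2w)\approx82.1\%$ (Theorem \ref{th:det}). We also lower the ceiling for independent goods to $83.7\%$ (Proposition \ref{p:example}).

We do not determine the exact guarantees. The bounds on the \textsc{gfor} of the better of the two methods now stand as follows, rounded to one decimal place.

\begin{center}
\begin{tabular}{l|c|c|c}
 & earlier lower & new lower & upper\\
 & bound & bound & bound\\ \hline
independent goods & $66.7\%$ & $80\%$ & $83.7\%$\\
also identically distributed & $78.2\%$ & $81.2\%$ & $84.2\%$\\
independent, deterministic benchmark & $78.2\%$ & $82.1\%$ & $83.7\%$
\end{tabular}
\end{center}

\subsection{Some Related Work}

Babaioff, Immorlica, Lucier, and Weinberg (2020) proved that for any number of independent goods the optimal revenue is at most $6$ times the better of the separate and the bundled revenues. The factor was reduced to $5.2$ by Ma and Simchi-Levi (2021), to $1+\pi^2/6$ by Huang (2026), and to $2.5$ by Giannakopoulos and Hahn (2026), who also show that it is at least $2.19$. For two goods, Babaioff, Nisan, and Rubinstein (2018) prove that separate selling earns at least $1/(1+w)$ of the optimal deterministic revenue. This is the earlier bound in the last row of the table.

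Several ingredients of our proof have precedents. Applying a one-good bound with the other value held fixed is the method of Hart and Nisan (2017). The cutoff at which the truncated mean of a good equals its revenue, and the logarithmic estimate of the truncated mean, are used by Hart and Reny (2019) in their $62\%$ bound for separate selling. Lemma \ref{l:slices} is a two-good relative of the capped revenue bound of Giannakopoulos and Hahn (2026). The concave function ``total value minus buyer's payoff'' is central to Huang (2026). The example in Appendix \ref{s:example} is an asymmetric variant of the one of Ma and Simchi-Levi (2021).

\subsection{Organization of the Paper}

Section \ref{s:prelim} sets up the model and Section \ref{s:overview} sketches the argument. Section \ref{s:lines} bounds the optimal revenue by a family of line integrals, and Section \ref{s:J} estimates these integrals from the separate and the bundled revenues. Section \ref{s:complete} deduces the $80\%$ bound. Section \ref{s:special} treats identically distributed goods and deterministic mechanisms. Appendix \ref{s:ER} contains a computation for equal-revenue goods, and Appendix \ref{s:example} the upper bound.

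\section{Preliminaries}\label{s:prelim}

\subsection{The Model}

A seller has two goods, which are worthless to her. A risk-neutral buyer has values $X=(X_1,X_2)$ for them, where $X_1$ and $X_2$ are independent nonnegative random variables. His value for the pair is $X_1+X_2$. The seller knows only the distribution of $X$.

A \emph{mechanism} $\mu=(q,s)$ consists of Borel functions $q:\R_+^2\to[0,1]^2$ and $s:\R_+^2\to\R$. They give the probabilities of receiving the goods and the payment. The buyer's payoff is $b(x):=q(x)\cdot x-s(x)$. All mechanisms are required to be individually rational, i.e., $b\ge0$, and incentive compatible, i.e.,
\begin{equation}\label{eq:IC}
b(x')\ge b(x)+q(x)\cdot(x'-x)\quad\text{for all }x,x'\in\R_+^2 .
\end{equation}
Thus $b$ is convex and nondecreasing, and $q(x)$ is a subgradient of $b$ at $x$. Adding the constant $b(0)$ to all payments preserves both requirements, and so we may assume that $b(0)=0$. Then (\ref{eq:IC}) with $x'=0$ gives $s\ge0$.

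The revenue of $\mu$ is $R(\mu;X):=\E[s(X)]$. The \emph{optimal revenue} $\Rev(X)$ is its supremum over all mechanisms. The \emph{deterministic revenue} $\DRev(X)$ is its supremum over the mechanisms whose $q$ takes values in $\{0,1\}^2$. For a single good with value $U$, Myerson (1981) gives
\[
\Rev(U)=\sup_{t\ge0}\ t\,\Pb[U\ge t].
\]
The \emph{separate} and the \emph{bundled} revenues are
\[
\SRev(X):=\Rev(X_1)+\Rev(X_2),\qquad \BRev(X):=\Rev(X_1+X_2).
\]

\subsection{Distributions}

It suffices to prove our revenue bounds for bounded values. Indeed, put $X_i^n:=X_i\one_{X_i\le n}$. These variables are independent, and their separate and bundled revenues are at most those of $X$. Moreover, since $s\ge0$,
\[
R(\mu;X^n)\ge\E[s(X)\one_{X_1\le n,\,X_2\le n}]\longrightarrow R(\mu;X)\quad\text{as }n\to\infty .
\]
In Sections \ref{s:lines}--\ref{s:special} we therefore take $X$ to be bounded. Atoms are allowed.

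We write $x\wedge y:=\min\{x,y\}$ and $x^+:=\max\{x,0\}$. The tail probabilities and the truncated means are
\[
G_i(t):=\Pb[X_i>t],\qquad M_i(t):=\E[X_i\wedge t]=\int_0^tG_i(u)\,\dd u .
\]
Call numbers $r_1,r_2,\tau_1,\tau_2\ge0$ \emph{admissible} if
\[
\Rev(X_i)\le r_i\quad\text{and}\quad M_i(\tau_i)\le r_i\qquad(i=1,2).
\]
In particular $tG_i(t)\le r_i$ for every $t$. Given admissible numbers, let $Z_i:=(X_i-\tau_i)^+$ be the excess of good $i$ over its \emph{cutoff} $\tau_i$, and put
\[
m_i(a):=\E[Z_i\wedge a]=\int_{\tau_i}^{\tau_i+a}G_i(u)\,\dd u .
\]
If $\tau_i>0$, then for $0\le a\le a'$ we have
\begin{equation}\label{eq:log}
m_i(a')-m_i(a)\le r_i\ln\frac{\tau_i+a'}{\tau_i+a}.
\end{equation}

\section{Overview of the Proof}\label{s:overview}

A mechanism can earn more than $r_1+r_2$ only through an interaction between the goods above their cutoffs (Lemma \ref{l:slices}). Fix the buyer's payoff on the two edges of the quadrant above the cutoffs. The interaction is then largest for a payoff that is a superposition of elementary ones, each with a single kink along a straight segment joining the two edges. The contribution of such a segment is the average $J$ of $G_1G_2$ along it (Proposition \ref{p:lines}). Segments of slope $-1$ correspond to bundle discounts, and the other slopes to lotteries.

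Two short estimates control $J$. First, the one-good revenues bound it by a \emph{linear} expression in $m_1$ and $m_2$ (Lemma \ref{l:linear}). Second, the bundled revenue bounds the truncated mean of $X_1+X_2$, and hence bounds $m_1+m_2$ up to an overshoot term. For the right truncation point this overshoot is given exactly by $J$, on a segment of slope $-1$ (Lemma \ref{l:bundle}).

For identically distributed goods only slope $-1$ matters, and the two estimates give the result at once. In general we show that they leave some slack at slope $-1$ (Lemma \ref{l:slack}), and that tilting the segment cannot use up this slack (Lemma \ref{l:tilt}).

\section{Bounding the Revenue by Line Integrals}\label{s:lines}

Throughout this section $r_1,r_2,\tau_1,\tau_2$ are admissible.

\begin{lemma}\label{l:slices}
Every mechanism $\mu$ satisfies
\begin{equation}\label{eq:slices}
R(\mu;X)\le r_1+r_2+\E\big[b(X_1,X_2)-b(X_1\wedge\tau_1,X_2)-b(X_1,X_2\wedge\tau_2)\big].
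\end{equation}
The expression in brackets is nonpositive unless $X_1>\tau_1$ and $X_2>\tau_2$.
\end{lemma}

\begin{proof}
We first show that every nondecreasing $g:\R_+\to[0,1]$ satisfies
\begin{equation}\label{eq:one}
\E\left[X_1g(X_1)-\int_{X_1\wedge\tau_1}^{X_1}g(u)\,\dd u\right]\le r_1 .
\end{equation}
The left-hand side is linear in $g$, and $g=\int_0^1\one_{g>y}\,\dd y$. So it suffices to take $g=\one_I$, where $I$ is an open or closed half-line with left endpoint $t$. The expression in brackets is then
\[
t\,\one_I(X_1)+\big((X_1\wedge\tau_1)-t\big)^+ .
\]
If $t\ge\tau_1$, its expectation is at most $t\,\Pb[X_1\ge t]\le r_1$. If $t<\tau_1$, it is at most $X_1\wedge\tau_1$, whose expectation is $M_1(\tau_1)\le r_1$. This proves (\ref{eq:one}).

For fixed $x_2$ the function $g=q_1(\cdot,x_2)$ is nondecreasing, and $b(\cdot,x_2)$ is an indefinite integral of it. By independence, (\ref{eq:one}) therefore gives
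\[
\E[X_1q_1(X)-b(X)]\le r_1-\E[b(X_1\wedge\tau_1,X_2)].
\]
The same holds with the goods interchanged. Since
\[
s(x)=\big(x_1q_1(x)-b(x)\big)+\big(x_2q_2(x)-b(x)\big)+b(x),
\]
we obtain (\ref{eq:slices}). Finally, if $X_i\le\tau_i$ for some $i$, then two terms in (\ref{eq:slices}) cancel, and the third is nonpositive because $b\ge0$.
\end{proof}

For $a_1,a_2>0$ define
\[
J(a_1,a_2):=\int_0^1G_1(\tau_1+a_1u)\,G_2\big(\tau_2+a_2(1-u)\big)\,\dd u .
\]
For $y_1,y_2\ge0$ let
\begin{align*}
\phi(y_1,y_2)&:=(y_1\wedge1)+(y_2\wedge1)-\big((y_1+y_2)\wedge1\big)\\
&\phantom{:}=\big((y_1\wedge1)+(y_2\wedge1)-1\big)^+=\int_0^1\one_{y_1>u}\,\one_{y_2>1-u}\,\dd u .
\end{align*}
The last expression and independence show that
\begin{equation}\label{eq:Jphi}
J(a_1,a_2)=\E\big[\phi(Z_1/a_1,Z_2/a_2)\big].
\end{equation}

\begin{proposition}\label{p:lines}
Let $\nu\ge0$ satisfy
\begin{equation}\label{eq:cert}
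J(a_1,a_2)\le\nu\left(\frac1{a_1}+\frac1{a_2}\right)\quad\text{for all }a_1,a_2>0 .
\end{equation}
Then $\Rev(X)\le r_1+r_2+2\nu$. If the goods are identically distributed and $\tau_1=\tau_2$, it is enough that (\ref{eq:cert}) hold for $a_1=a_2$.
\end{proposition}

\begin{proof}
Fix a mechanism, write $\tau=(\tau_1,\tau_2)$, and define
\[
c(z):=z_1+z_2-\big(b(\tau+z)-b(\tau)\big)\qquad(z\in\R_+^2).
\]
Then $c(0)=0$ and $c(z)\le z_1+z_2$. The expression $c(Z_1,0)+c(0,Z_2)-c(Z)$ vanishes when some $Z_i$ is zero. When both are positive, it equals the bracket in (\ref{eq:slices}) plus $b(\tau)\ge0$. Hence Lemma \ref{l:slices} gives
\begin{equation}\label{eq:c}
R(\mu;X)\le r_1+r_2+\E\big[c(Z_1,0)+c(0,Z_2)-c(Z)\big].
\end{equation}

Let $e_1,e_2$ be the unit vectors. For $v\ge0$ put
\[
\sigma_i(v):=\sup_{t>0}\frac{(c(te_i)-v)^+}{t}\in[0,1].
\]
This is the least nonnegative slope of a line with intercept $v$ that lies above $c$ on the $i$th axis. Define
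\[
\hat c(z):=\inf_{v\ge0}\big\{v+\sigma_1(v)z_1+\sigma_2(v)z_2\big\}.
\]
By the definition of $\sigma_i$ we have $\hat c\ge c$ on the two axes.

We also have $\hat c\le c$ everywhere. Indeed, fix $z$, and put $\omega:=(1,1)-q(\tau+z)\ge0$ and $v:=c(z)-\omega\cdot z$. By (\ref{eq:IC}),
\[
c(z')\le v+\omega\cdot z'\quad\text{for all }z'\in\R_+^2 .
\]
Taking $z'=0$ shows that $v\ge0$, and taking $z'=te_i$ shows that $\omega_i\ge\sigma_i(v)$. Thus $c(z)=v+\omega\cdot z\ge\hat c(z)$. It follows that (\ref{eq:c}) remains true with $\hat c$ in place of $c$.

Each $\sigma_i$ is a supremum of continuous, convex, nonincreasing functions. It is therefore convex, nonincreasing, and lower semicontinuous, and so continuous on $\R_+$. Consequently
\[
\sigma_i(v)=\sigma_i(\infty)+\int_v^\infty k_i(u)\,\dd u,
\]
where $k_i\ge0$ is nonincreasing and $\int_0^\infty k_i\le1$. Since $k_1(u)z_1+k_2(u)z_2$ is nonincreasing in $u$, the infimum that defines $\hat c(z)$ is attained where this quantity crosses $1$, or at $v=0$ if it never exceeds $1$. That is,
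\[
\hat c(z)=\sigma_1(\infty)z_1+\sigma_2(\infty)z_2+\int_0^\infty\min\{1,\ k_1(u)z_1+k_2(u)z_2\}\,\dd u .
\]
Therefore
\[
\hat c(z_1,0)+\hat c(0,z_2)-\hat c(z)=\int_0^\infty\phi\big(k_1(u)z_1,k_2(u)z_2\big)\,\dd u .
\]
By (\ref{eq:Jphi}) and (\ref{eq:cert}),
\[
\E\big[\phi(k_1(u)Z_1,k_2(u)Z_2)\big]\le\nu\big(k_1(u)+k_2(u)\big);
\]
if some $k_i(u)$ is zero, the left-hand side vanishes. Integrating over $u$ gives at most $2\nu$, which proves the first claim.

For identically distributed goods, averaging the mechanism with its mirror image leaves the revenue unchanged and makes $b$ symmetric. If $\tau_1=\tau_2$, then $k_1=k_2$, and (\ref{eq:cert}) is used only with $a_1=a_2$.
\end{proof}

\section{Bounding the $J$-Term}\label{s:J}

We now bring in the bundle. Excluding the trivial case $X=0$, choose the unit of money so that
\[
\max\{\SRev(X),\BRev(X)\}=2 .
\]
Choose $r_i\ge\Rev(X_i)$ with $r_1+r_2=2$. If the goods are identically distributed, take $r_1=r_2=1$.

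Suppose that $\E[X_i]\le r_i$ for some $i$. Then any upper bound on $X_i$ is an admissible cutoff for that good, and Lemma \ref{l:slices} gives $\Rev(X)\le2$. This is stronger than either part of the Main Result.

So assume that $\E[X_i]>r_i$ for both goods. Then $r_i>0$, and by the continuity of $M_i$ we may choose the cutoffs so that $M_i(\tau_i)=r_i$. For identically distributed goods we take $\tau_1=\tau_2$. Since $M_i(t)\le t$, our standing assumptions become
\begin{equation}\label{eq:norm}
r_1+r_2=2,\qquad \BRev(X)\le2,\qquad \tau_i\ge r_i=M_i(\tau_i)>0 .
\end{equation}
Put
\[
L(a_1,a_2):=r_2m_1(a_1)+r_1m_2(a_2).
\]

\begin{lemma}\label{l:linear}
For all $a_1,a_2>0$,
\[
J(a_1,a_2)\le\frac{L(a_1,a_2)}{a_1a_2+\tau_1a_2+\tau_2a_1}.
\]
\end{lemma}

\begin{proof}
Let $x=\tau_1+a_1u$ and $y=\tau_2+a_2(1-u)$. For every $u$, the sum $a_2x+a_1y$ equals the denominator above. Because $xG_1(x)\le r_1$ and $yG_2(y)\le r_2$,
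\[
(a_2x+a_1y)\,G_1(x)G_2(y)\le r_1a_2G_2(y)+r_2a_1G_1(x).
\]
The integral of the right-hand side over $u\in[0,1]$ is $L(a_1,a_2)$.
\end{proof}

\begin{lemma}\label{l:bundle}
Let $a>0$ and $t:=\tau_1+\tau_2+a$. Then
\begin{equation}\label{eq:bundle}
m_1(a)+m_2(a)-2\ln\frac t2\ \le\ aJ(a,a)\ \le\ \frac{L(a,a)}{t}.
\end{equation}
\end{lemma}

\begin{proof}
The second inequality is Lemma \ref{l:linear}. For the first, let $W_i:=X_i\wedge(\tau_i+a)$, so that $\E[W_i]=r_i+m_i(a)$. The sum $W_1+W_2$ can exceed $t$ only if both values exceed their cutoffs. Thus
\[
(W_1+W_2-t)^+=\big((Z_1\wedge a)+(Z_2\wedge a)-a\big)^+=a\,\phi(Z_1/a,Z_2/a).
\]
By (\ref{eq:Jphi}),
\[
\E[(X_1+X_2)\wedge t]\ge\E[(W_1+W_2)\wedge t]=2+m_1(a)+m_2(a)-aJ(a,a).
\]
On the other hand, $\BRev(X)\le2$ and $t>2$ give
\[
\E[(X_1+X_2)\wedge t]\le\int_0^t\min\{1,2/u\}\,\dd u=2+2\ln\frac t2 .\qedhere
\]
\end{proof}

\section{Completing the Proof}\label{s:complete}

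We keep the assumptions (\ref{eq:norm}) and verify (\ref{eq:cert}) with $\nu=1/4$. By Lemma \ref{l:linear} it suffices to show that $D\ge0$, where
\begin{equation}\label{eq:D}
D(a_1,a_2):=\frac14\left[a_1+a_2+\tau_1\Big(1+\frac{a_2}{a_1}\Big)+\tau_2\Big(1+\frac{a_1}{a_2}\Big)\right]-L(a_1,a_2).
\end{equation}
Number the goods so that $r_1\ge r_2$, and write
\[
r_1=1+\delta,\qquad r_2=1-\delta,\qquad p:=r_1r_2=1-\delta^2 .
\]
If the $r_i$ are very unequal, or the cutoffs are large, the bundle is not needed.

\begin{lemma}\label{l:easy}
If $\tau_1\tau_2\ge\frac54p^2$, then $D(a_1,a_2)\ge0$ for all $a_1,a_2>0$.
\end{lemma}

\begin{proof}
Put $h_i:=\tau_i+a_i$ and $x:=\sqrt{\tau_1\tau_2}/(4p)$. Then $x\ge\sqrt5/8>0.279>w$, and so $\ln(1/x)-1\le x$. By (\ref{eq:log}) and the inequality $\ln y\le y-1$ at $y=h_i/(4p)$,
\[
L(a_1,a_2)\le p\ln\frac{h_1h_2}{\tau_1\tau_2}\le\frac{h_1+h_2}4+2p\Big(\ln\frac1x-1\Big)\le\frac{h_1+h_2+2\sqrt{\tau_1\tau_2}}4 .
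\]
The claim follows because $\tau_1a_2/a_1+\tau_2a_1/a_2\ge2\sqrt{\tau_1\tau_2}$.
\end{proof}

The next lemma measures the slack on segments of slope $-1$.

\begin{lemma}\label{l:slack}
For all $a>0$,
\[
D(a,a)\ge0.129-0.402\,\delta+1.273\,\delta^2 .
\]
\end{lemma}

\begin{proof}
Let $t:=\tau_1+\tau_2+a\ge2+a$, and abbreviate $L=L(a,a)$ and $D=D(a,a)=t/2-L$. We have $L=r_2(m_1(a)+m_2(a))+2\delta m_2(a)$. Apply (\ref{eq:bundle}) to the first term, and (\ref{eq:log}) with $\tau_2\ge r_2$ to the second. This gives
\[
\Big(1-\frac{r_2}t\Big)L\le2r_2\ln\frac t2+2\delta r_2\ln\Big(1+\frac a{r_2}\Big).
\]
Since $\ln y\le\ln4-1+y/4$ and $2(\ln4-\frac34)<1.273$, the last term is at most $1.273\,\delta r_2+\delta a/2$. Using $t/2=r_2t/2+\delta t/2$ and $t-a\ge2$, we obtain
\begin{equation}\label{eq:slack}
\Big(1-\frac{r_2}t\Big)D\ge r_2f(t)+\delta-1.273\,\delta r_2,
\end{equation}
where $f(t):=(t-1)/2-2\ln(t/2)$.

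The function $f$ is convex, with minimum $f(4)=\frac32-\ln4>0.113$. With $0.113$ in place of $f(t)$, the right-hand side of (\ref{eq:slack}) becomes
\[
A:=0.113-0.386\,\delta+1.273\,\delta^2>0.08 .
\]
If $t\le5$, then $D\ge(1+r_2/5)A\ge A+0.016\,r_2$. If $t\ge5$, then $f(t)\ge f(5)>0.167$, and again $D\ge A+0.016\,r_2$. This is the stated bound.
\end{proof}

It remains to bound the effect of tilting the segment.

\begin{lemma}\label{l:tilt}
Assume that $\tau_1\tau_2<\frac54p^2$. Let $a_1,a_2>0$ and $a:=\min\{a_1,a_2\}$. Then
\[
4\big(D(a,a)-D(a_1,a_2)\big)\le0.093\,p+\Big(\frac12+\frac\delta4\Big)^2 .
\]
\end{lemma}

\begin{proof}
Let $\{i,j\}=\{1,2\}$ be such that $a_i=a$ and $a_j=(1+\zeta)a$ with $\zeta\ge0$. Put
\[
y:=\frac a{a+\tau_j},\qquad \xi:=\sqrt{\tau_j},\qquad K:=\sqrt{3.2\,p},\qquad \eta:=\frac12+\frac\delta4 .
\]
By (\ref{eq:D}) and (\ref{eq:log}),
\[
4\big(D(a,a)-D(a_1,a_2)\big)\le4p\ln(1+y\zeta)-(a+\tau_i)\zeta+\frac{\xi^2\zeta}{1+\zeta}.
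\]
We use three inequalities:
\begin{align*}
4p\ln(1+y\zeta)&\le0.093\,p+K^2y\zeta,\\
K^2y-a&\le(K-\xi)^2,\\
\xi^2\zeta/(1+\zeta)&\le\eta^2+(\xi-\eta)^2\zeta .
\end{align*}
The first is the tangent bound for the logarithm at $5/4$, together with $4(\ln\frac54-\frac15)<0.093$. For the second, $a=\xi^2y/(1-y)$ shows that the left-hand side equals $K^2+\xi^2-K^2(1-y)-\xi^2/(1-y)$, and the arithmetic--geometric mean inequality applies. The third rearranges to $(\eta-(\xi-\eta)\zeta)^2\ge0$. Together they give
\[
4\big(D(a,a)-D(a_1,a_2)\big)\le0.093\,p+\eta^2+\zeta\big[(K-\xi)^2+(\xi-\eta)^2-\tau_i\big].
\]
We must show that the last bracket is nonpositive. With $C:=(K+\eta)/2$, this is the inequality
\begin{equation}\label{eq:need}
\tfrac12(K-\eta)^2+2(\xi-C)^2\le\tau_i .
\end{equation}

From $p\le\tau_1\tau_2<\frac54p^2$ we get $p>\frac45$, that is, $\delta^2<\frac15$. We also get
\[
\tau_j<\frac{5p^2}{4r_i}=\frac54pr_j\le\frac54(1-\delta)(1+\delta)^2\le\frac{40}{27},
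\]
so that $\xi<1.22$.

Next, $1.6\le K\le1.79-0.89\,\delta^2$. Hence $0\le K-\eta\le1.29-u$, where $u:=\delta/4+0.89\,\delta^2\le0.3$. Therefore
\[
\tfrac12(K-\eta)^2\le0.833-1.14\,u\le0.833-0.285\,\delta-\delta^2 .
\]
Since $\tau_i\ge r_i$, inequality (\ref{eq:need}) will follow from
\begin{equation}\label{eq:need2}
2(\xi-C)^2\le r_i-0.833+0.285\,\delta+\delta^2 .
\end{equation}

The upper bound on $K$ gives $2C\le2.29+\delta/4-0.89\,\delta^2\le2.31$. Also, $C$ is concave in $\delta$ and exceeds $1.1$ at both $\delta=0$ and $\delta=1/\sqrt5$. Thus $1.1\le C\le1.16$. We check (\ref{eq:need2}) in three cases.

\smallskip
\noindent$\bullet$ \textbf{Case 1.} $\xi\ge C$. The left-hand side is at most $2(0.12)^2<0.03$. Since $r_i\ge1-\delta$, the right-hand side is at least $0.167-0.715\,\delta+\delta^2>0.039$.

\smallskip
\noindent$\bullet$ \textbf{Case 2.} $\xi<C$ and $j=1$. Here $r_i=1-\delta$ and $\xi\ge\sqrt{1+\delta}\ge1+0.4\,\delta$. The right-hand side minus the left-hand side is at least
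\[
0.167-0.715\,\delta+\delta^2-2(0.16-0.4\,\delta)^2=0.1158-0.459\,\delta+0.68\,\delta^2 .
\]
This is positive, as its discriminant is negative.

\smallskip
\noindent$\bullet$ \textbf{Case 3.} $\xi<C$ and $j=2$. Here $r_i=1+\delta$ and $\xi\ge1-\delta$. The difference is at least
\[
0.167+1.285\,\delta+\delta^2-2(0.16+\delta)^2=0.1158+\delta(0.645-\delta)>0 .\qedhere
\]
\end{proof}

The first part of the Main Result now follows.

\begin{theorem}\label{th:main}
For any two independent goods,
\[
\max\{\SRev(X),\BRev(X)\}\ge\frac45\,\Rev(X).
\]
\end{theorem}

\begin{proof}
As explained in Section \ref{s:J}, we may assume that the left-hand side equals $2$ and that (\ref{eq:norm}) holds. If $\tau_1\tau_2\ge\frac54p^2$, then $D\ge0$ by Lemma \ref{l:easy}. Otherwise, Lemmas \ref{l:slack} and \ref{l:tilt} give
\begin{align*}
4D(a_1,a_2)&\ge0.516-1.608\,\delta+5.092\,\delta^2-0.093(1-\delta^2)-\Big(\frac12+\frac\delta4\Big)^2\\
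&=0.173-1.858\,\delta+5.1225\,\delta^2 .
\end{align*}
This is positive, because $1.858^2<3.46$ and $4\cdot0.173\cdot5.1225>3.54$. In both cases (\ref{eq:cert}) holds with $\nu=1/4$, and Proposition \ref{p:lines} yields $\Rev(X)\le5/2$.
\end{proof}

\section{Identically Distributed Goods and Deterministic Mechanisms}\label{s:special}

The second part of the Main Result needs none of the estimates of Section \ref{s:complete}.

\begin{theorem}\label{th:iid}
Let $\theta\approx4.311$ be the root above $2$ of $\ln(\theta/2)=1-1/\theta$. For any two independent and identically distributed goods,
\[
\max\{\SRev(X),\BRev(X)\}\ge\frac{\theta}{\theta+1}\,\Rev(X).
\]
\end{theorem}

\begin{proof}
Again we may assume that the left-hand side equals $2$ and that (\ref{eq:norm}) holds, now with $r_1=r_2=1$ and $\tau_1=\tau_2$. Then $L(a,a)=m_1(a)+m_2(a)$, and so (\ref{eq:bundle}) gives $(1-1/t)L(a,a)\le2\ln(t/2)$. Using (\ref{eq:bundle}) once more,
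\[
aJ(a,a)\le\frac{L(a,a)}t\le\frac{2\ln(t/2)}{t-1}.
\]
The derivative of the last expression has the sign of $1-1/t-\ln(t/2)$, which decreases for $t>2$ and vanishes at $t=\theta$. The maximum is therefore $2/\theta$. So (\ref{eq:cert}) holds for $a_1=a_2$ with $\nu=1/\theta$, and Proposition \ref{p:lines} gives $\Rev(X)\le2+2/\theta$.
\end{proof}

We turn to deterministic mechanisms, for which there is a linear inequality.

\begin{theorem}\label{th:det}
For any two independent goods,
\begin{equation}\label{eq:det}
\DRev(X)\le\SRev(X)+\frac w{1+w}\,\BRev(X).
\end{equation}
In particular, the better of separate selling and bundling earns at least $(1+w)/(1+2w)\approx82.1\%$ of $\DRev(X)$.
\end{theorem}

\begin{proof}
Let $R_i:=\Rev(X_i)$. A deterministic mechanism is a menu with prices $h_1,h_2$ for the single goods and $h$ for the pair. The prices are nonnegative, and an option that is not offered has price $\infty$.

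Suppose first that $h\ge h_1+h_2$. Then
\[
b(x)\le(x_1-h_1)^++(x_2-h_2)^+\le b(x_1,0)+b(0,x_2).
\]
Lemma \ref{l:slices} with $r_i=R_i$ and $\tau_i=0$ bounds the revenue by $\SRev(X)$.

Suppose now that $h<h_1+h_2$. A single good priced above $h$ is never chosen, and so we may lower its price to $h$ without changing any type's choice. Thus we may assume that $h_1,h_2\le h\le h_1+h_2$. Put
\[
\ell_1:=h-h_2,\qquad\ell_2:=h-h_1,\qquad\rho_i:=\Pb[X_i\ge\ell_i].
\]
A type with $x_2<\ell_2$ buys neither the pair nor good $2$ alone, and so pays at most $h_1\one_{x_1\ge h_1}$. Symmetrically, a type with $x_1<\ell_1$ pays at most $h_2\one_{x_2\ge h_2}$. Every remaining type pays at most $h\one_{x_1+x_2\ge h}$. By independence the revenue is therefore at most
\begin{equation}\label{eq:det2}
R_1(1-\rho_2)+R_2(1-\rho_1)+\beta,
\end{equation}
where
\[
\beta:=h\,\Pb[X_1\ge\ell_1,\ X_2\ge\ell_2,\ X_1+X_2\ge h]\le\BRev(X).
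\]

If $\beta=0$ we are done. Otherwise, condition each $X_i$ on $X_i\ge\ell_i$. The conditioned values are independent, with one-good revenues at most $R_i/\rho_i$. Lemma \ref{l:ER}(ii) gives
\[
\beta\le\rho_1\rho_2(1+w)\Big(\frac{R_1}{\rho_1}+\frac{R_2}{\rho_2}\Big)=(1+w)(R_1\rho_2+R_2\rho_1).
\]
Hence (\ref{eq:det2}) is at most $R_1+R_2+\beta-\beta/(1+w)$, and (\ref{eq:det}) follows.
\end{proof}

\noindent\textbf{Remark.} The coefficient of $\BRev$ in (\ref{eq:det}) cannot be lowered. For two independent goods with $\Pb[X_i\ge x]=1/x$ on $[1,\infty)$ we have $\SRev(X)=2$ and $\BRev(X)=2(1+w)$; take $t=1+1/w$ in (\ref{eq:ER}) below. So (\ref{eq:det}) holds with equality.

\appendix

\section{Appendix: Sums of Equal-Revenue Goods}\label{s:ER}

The following computation is standard, and part (ii) is contained in the result of Babaioff, Nisan, and Rubinstein (2018). We include a proof for completeness.

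\begin{lemma}\label{l:ER}
Let $U_1,U_2$ be independent nonnegative random variables.

\textup{(i)} Let $0<\ell_i\le h_i$ satisfy $\ell_1+h_2=h_1+\ell_2=t$, and suppose that $\Pb[U_i\ge x]=c_i/x$ for $x\in[\ell_i,h_i]$. Then
\begin{equation}\label{eq:ER}
t\,\Pb[U_1\ge\ell_1,\ U_2\ge\ell_2,\ U_1+U_2\ge t]=c_1c_2\left(\frac1{\ell_1}+\frac1{\ell_2}+\frac1t\ln\frac{h_1h_2}{\ell_1\ell_2}\right).
\end{equation}

\textup{(ii)} $\Rev(U_1+U_2)\le(1+w)\big(\Rev(U_1)+\Rev(U_2)\big)$.
\end{lemma}

\begin{proof}
(i) Splitting according to whether $U_1\ge h_1$, the probability equals
\[
\frac{c_1c_2}{h_1\ell_2}+\int_{\ell_1}^{h_1}\frac{c_1c_2}{x^2(t-x)}\,\dd x .
\]
Multiply by $t$, and use
\[
\frac t{h_1\ell_2}=\frac1{h_1}+\frac1{\ell_2},\qquad\frac t{x^2(t-x)}=\frac1{x^2}+\frac1{x(t-x)} .
\]

(ii) Let $c_i:=\Rev(U_i)$, which we may take to be positive and finite. Each $U_i$ is stochastically dominated by the variable with tail $\min\{1,c_i/x\}$, so we may assume that it has this tail. Prices $t\le c_1+c_2$ earn at most $c_1+c_2$. For larger $t$, part (i) with $\ell_i=c_i$ shows that the revenue is
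\[
c_1+c_2+\frac{c_1c_2}t\left(\ln\frac{t-c_2}{c_1}+\ln\frac{t-c_1}{c_2}\right).
\]
The tangent to the logarithm at $1/w$ gives $\ln y\le w(y+1)$. The last term is thus at most $w\big(c_1+c_2-(c_1-c_2)^2/t\big)\le w(c_1+c_2)$.
\end{proof}

\section{Appendix: An Asymmetric Example}\label{s:example}

The example of Ma and Simchi-Levi (2021) has two identically distributed goods and gives the ratio $(3+\ln2)/(3+2\ln2)\approx0.8420$. Unequal goods give a smaller ratio.

\begin{proposition}\label{p:example}
Let $\gamma:=\frac38\ln5$. There are two independent goods with
\[
\frac{\max\{\SRev(X),\BRev(X)\}}{\DRev(X)}\le\frac{5+2\gamma}{5+4\gamma}\approx0.8372 .
\]
\end{proposition}

\begin{proof}
Let $U_1$ take values in $[1,\frac52]$, with $\Pb[U_1\ge x]=1/x$ there. Let $U_2$ take values in $[\frac32,3]$, with $\Pb[U_2\ge x]=3/(2x)$ there. Put $X_1:=U_1$. Let $X_2$ equal $U_2$ with probability $\rho:=1/(1+\gamma)$, and $0$ otherwise. All draws are independent. Then
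\[
S:=\SRev(X)=1+\tfrac32\rho=\rho\big(\tfrac52+\gamma\big).
\]

Write $\beta(t):=t\,\Pb[U_1+U_2\ge t]$. For $\frac52\le t\le4$, formula (\ref{eq:ER}) with $(\ell_1,\ell_2)=(1,\frac32)$ gives
\[
\beta(t)=\frac52+\frac3{2t}\ln\frac{(2t-3)(t-1)}3 .
\]
On this interval the logarithm is at most $\ln5<2$, while $t$ times its derivative exceeds $2$. Hence $\beta$ increases to $\beta(4)=\frac52+\gamma$. For $4\le t\le\frac{11}2$, formula (\ref{eq:ER}) applies with $(h_1,h_2)=(\frac52,3)$ and $(\ell_1,\ell_2)=(t-3,t-\frac52)$, and each of its terms decreases in $t$. For larger $t$ we have $\beta(t)=0$.

A bundle price $t>\frac52$ therefore earns $\rho\beta(t)\le\rho\beta(4)=S$. A bundle price $t\le\frac52$ earns at most $(1-\rho)+\frac52\rho=S$. Thus $\BRev(X)\le S$.

Now offer good $1$ at $\frac52$ and the pair at $4$, with ties resolved in the seller's favor. Conditional on $X_2=0$, the expected payment is $1$. Conditional on $X_2>0$, the pair is at least as attractive as good $1$ alone, and the expected payment is $\beta(4)$. The revenue is $S+1-\rho=\rho(\frac52+2\gamma)$, which gives the stated ratio.
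\end{proof}

\section*{References}
\addcontentsline{toc}{section}{References}

\begin{list}{}{\setlength{\leftmargin}{1.8em}\setlength{\itemindent}{-1.8em}}

\item Babaioff, M., N. Immorlica, B. Lucier, and S. M. Weinberg (2020), ``A Simple and Approximately Optimal Mechanism for an Additive Buyer,'' \emph{Journal of the ACM} 67(4).

\item Babaioff, M., N. Nisan, and A. Rubinstein (2018), ``Optimal Deterministic Mechanisms for an Additive Buyer,'' \emph{Proceedings of the 19th ACM Conference on Economics and Computation}, 429.

\item Daskalakis, C., A. Deckelbaum, and C. Tzamos (2017), ``Strong Duality for a Multiple-Good Monopolist,'' \emph{Econometrica} 85, 735--767.

\item Giannakopoulos, Y. and J. Hahn (2026), ``On the Power of Determinism in Multi-Item Auctions,'' \emph{arXiv} 2609.35711.

\item Hart, S. and N. Nisan (2017), ``Approximate Revenue Maximization with Multiple Items,'' \emph{Journal of Economic Theory} 172, 313--347.

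\item Hart, S. and P. J. Reny (2019), ``The Better Half of Selling Separately,'' \emph{ACM Transactions on Economics and Computation} 7(4); \emph{arXiv} 1712.08973.

\item Huang, Y. (2026), ``A Bulow--Klemperer Theorem for Bundling and Improved Approximation Bounds for Simple Auctions,'' \emph{arXiv} 2610.24973.

\item Ma, W. and D. Simchi-Levi (2021), ``Reaping the Benefits of Bundling under High Production Costs,'' \emph{Proceedings of AISTATS 2021}; \emph{arXiv} 1512.02300.

\item Myerson, R. B. (1981), ``Optimal Auction Design,'' \emph{Mathematics of Operations Research} 6, 58--73.

\end{list}

\end{document}
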